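\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mR}{\mathbb R}
\newcommand{\mT}{\mathbb T}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fC}{\mathfrak C}
\newcommand{\rH}{\mathrm H}
\newcommand{\rd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The critical exponent of a flat $(2,3,5)$-distribution]{The critical Sobolev exponent for contact mappings of a flat $(2,3,5)$-distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a contact homeomorphism between open subsets of a flat $(2,3,5)$-distribution, with horizontal derivatives in $L^p_{\mathrm{loc}}$. We show that $f$ is $C^\infty$-smooth if $p>4$, and that for every $p<4$ it can fail to be $C^1$-smooth on any open set. When $p=4$ it is smooth provided its horizontal Jacobian does not change sign. Smoothness comes from a maximum principle on surfaces ruled by horizontal lines. The counterexamples are limits of Sobolev mappings into horizontal graphs.
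\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A $(2,3,5)$-distribution is a smooth field of $2$-planes on a $5$-manifold whose sections, together with their brackets of length at most two and at most three, span sub-bundles of rank $3$ and $5$. The study of these objects goes back to Cartan \cite{Cartan}. The flat ones are locally equivalent to the Cartan group $\fC$. This is the simply connected Lie group whose Lie algebra $\fc$ has a basis $X_1,X_2,Y,Z_1,Z_2$ with non-trivial brackets
\[
[X_1,X_2]=Y,\qquad [X_1,Y]=Z_1,\qquad [X_2,Y]=Z_2,
\]
equipped with the horizontal bundle $\rH\fC=\mathrm{span}(X_1,X_2)$. We identify $\fC$ with $\mR^5$ by exponential coordinates. Its homogeneous dimension is $10$.

Let $\Omega\subset\fC$ be open. We call $f:\Omega\to\fC$ a \textbf{$W^{1,p}_{\mathrm{loc}}$ contact mapping} if it is a homeomorphism onto its image, the components of the distributional derivatives $X_1f,X_2f$ are in $L^p_{\mathrm{loc}}(\Omega)$, and $X_1f,X_2f$ are horizontal almost everywhere. We write
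\[
D_Hf=(X_jf_i)_{i,j=1,2},\qquad J_Hf=\det D_Hf .
\]
We do not assume that $J_Hf\ne0$, nor any Sobolev regularity of $f^{-1}$.

Austin \cite{Austin} proved that a contact $C^1$-diffeomorphism between open subsets of $\fC$ is $C^\infty$-smooth. He proposed replacing $C^1$ by a horizontal Sobolev condition, and left open which exponent is the right one. We show that it is $4$.

\begin{thm}\label{thm:main}
Let $f:\Omega\to\fC$ be a $W^{1,p}_{\mathrm{loc}}$ contact mapping. Suppose that $p>4$, or that $p=4$ and $J_Hf$ does not change sign. Then $f$ is a $C^\infty$-diffeomorphism onto its image.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $1\le p<4$, let $\Omega\subset\fC$ be bounded and open, let $\Phi$ be any homeomorphism of $\fC$, and let $\epsilon>0$. There is a $W^{1,p}_{\mathrm{loc}}$ contact mapping $f:\Omega\to\fC$ with $|f-\Phi|<\epsilon$, $D_Hf\in L^p(\Omega)$, and $J_Hf=0$ almost everywhere. It is not $C^1$-smooth on any non-empty open set.
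\end{thm}

\noindent The proofs are completed at the ends of Sections \ref{sec:rigid} and \ref{sec:flex}. Thus, among mappings with $J_Hf\geq0$, smoothness is automatic exactly when $p\ge4$. One case is not decided here: $p=4$ with a Jacobian that takes both signs.

Ottazzi and Warhurst \cite{OW} proved smoothness of $C^2$ contact mappings on every rigid stratified Lie group, and Lelmi \cite{Lelmi} lowered this to $C^1$. According to \cite{KMX1}, his method also covers Euclidean bi-Lipschitz mappings. Like \cite{Austin}, these papers push forward contact vector fields, which requires control of non-horizontal derivatives. Kleiner, M\"uller and Xie conjectured that quasiconformal mappings of rigid groups are smooth \cite{KMX1}. On $\fC$ such mappings have $p>10$, so Theorem \ref{thm:main} covers them. The same authors asked for the Sobolev threshold of rigidity when the Pansu-derivative is invertible almost everywhere \cite[Section 1]{KMX2}. For homeomorphisms of $\fC$, Theorem \ref{thm:main} bounds that threshold by $4$. Euclidean Sobolev homeomorphisms with derivative of rank one exist for $p<2$ \cite{FMO,LiuMaly}. In Theorem \ref{thm:sharp} rank one persists up to $4$.

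Both theorems rest on the fact that, in Rumin's complex \cite{Rumin} for $\fC$, the $2$-forms have weight $4$. When $p\ge4$ they can be pulled back by the method of \cite{KMX2}. Such a form is essentially a quadratic form on the horizontal plane, and a mapping with $J_Hf\ge0$ preserves its non-negativity. This gives a maximum principle on certain ruled surfaces, resembling the one for plurisubharmonic functions on holomorphic discs. We deduce that $f$ preserves horizontal lines, which are the rigid curves of Bryant and Hsu \cite{BH}. Projective geometry then gives smoothness.

When $p<4$ we use the subgroup $\exp\mathrm{span}(X_1,Y,Z_1)$. It has topological codimension $2$ and homogeneous codimension $4$, so a $W^{1,p}$ mapping can wind around it. The main task is to move the $3$-skeleton of a triangulation onto cosets of such subgroups, up to an error that is removed at smaller scales. The iteration over scales is in the spirit of Wenger and Young \cite{WY}.

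\section{Sobolev contact mappings and differential forms}\label{sec:basics}

Write points of $\fC$ as $(x,y,z)\in\mR^2\times\mR\times\mR^2$ and put $x\wedge x'=x_1x_2'-x_2x_1'$. The product $(x,y,z)(x',y',z')$ is
\[
\left(x+x',\ y+y'+\tfrac12x\wedge x',\ z+z'+\tfrac12(y'x-yx')+\tfrac1{12}(x\wedge x')(x-x')\right).
\]
For $\xi\in\mR^2$ let $X_\xi=\xi_1X_1+\xi_2X_2$, $Z_\xi=\xi_1Z_1+\xi_2Z_2$, and $e^\xi=(\xi,0,0)$. A horizontal segment is a compact piece of a curve $t\mapsto ge^{t\xi}$, and a horizontal polygon is a finite concatenation of these. Rotations of $\mR^2$ extend to automorphisms of $\fC$. Tangent spaces are identified with $\fc$ by left-translation.

Let $\delta_r(x,y,z)=(rx,r^2y,r^3z)$, and let $d$ be the Carnot-Carath\'eodory distance. Balls $B(g,r)$ and neighborhoods $N_r(E)$ refer to $d$, while $|g-k|$ is Euclidean distance. Lebesgue measure satisfies $|B(g,r)|=cr^{10}$. We also use the Monge coordinates $(t,q,u,v,w)$, in which
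\begin{equation}\label{eq:monge}
\begin{gathered}
X_1=\partial_t+q\partial_u+u\partial_v+\tfrac12q^2\partial_w,\qquad X_2=\partial_q,\\
Y=-\partial_u-q\partial_w,\qquad Z_1=\partial_v,\qquad Z_2=-\partial_w.
\end{gathered}
\end{equation}

For the rest of this section $f$ is a $W^{1,p}_{\mathrm{loc}}$ contact mapping with $p\ge4$. On almost every left-translate of a horizontal polygon, $f$ is absolutely continuous and horizontal. The Pansu-derivative $\cP f$ is the endomorphism of $\fc$ given, with $A=D_Hf$, by
\begin{equation}\label{eq:pansu}
X_\xi\mapsto X_{A\xi},\qquad Y\mapsto (J_Hf)Y,\qquad Z_\xi\mapsto (J_Hf)Z_{A\xi}.
\end{equation}
Its determinant is $(J_Hf)^5$. We rely on two known facts. First, locally there is $G\in L^p$, a multiple of the maximal function of $|D_Hf|$, such that
\begin{equation}\label{eq:haj}
d(f(g),f(k))\le d(g,k)\,(G(g)+G(k)).
\end{equation}
This follows from the Poincar\'e inequality; see \cite[Section 3]{HK}. Second, for almost every $g$ the mappings $f^\rho(k)=\delta_{1/\rho}(f(g)^{-1}f(g\,\delta_\rho k))$ satisfy
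\begin{equation}\label{eq:diff}
d(f^\rho,\cP_gf)\to0\quad\text{in }L^p_{\mathrm{loc}}(\fC)\text{ as }\rho\to0.
\end{equation}
See \cite{Vodopyanov} or \cite[Appendix A]{KMX2}.

Call a smooth $1$-form $\alpha$ on $\fC$ \textbf{adapted} if $\rd\alpha(X_1,X_2)=0$ and $\rd\alpha(X_i,Y)=0$ for $i=1,2$. With $\alpha_i=\alpha(X_i)$, this says
\[
\alpha(Y)=X_1\alpha_2-X_2\alpha_1,\qquad \alpha(Z_i)=X_i(\alpha(Y))-Y\alpha_i .
\]
So any smooth $\alpha_1,\alpha_2$ determine a unique adapted form, and
\begin{equation}\label{eq:dc}
\rd\alpha(X_\xi,Z_\xi)=X_\xi^2(X_1\alpha_2-X_2\alpha_1)-(X_\xi Y+Z_\xi)(\xi_1\alpha_1+\xi_2\alpha_2).
\end{equation}
The next lemma is a variant of \cite[Theorem 1.3]{KMX2}, and we follow the method of that paper.

\begin{lem}\label{lem:approx}
There are smooth mappings $f_\rho\to f$, converging locally uniformly, such that for every adapted $\alpha$ and every $W\in\fc$,
\[
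f_\rho^*\alpha(X_j)\to\alpha(\cP fX_j),\qquad f_\rho^*\rd\alpha(X_j,W)\to\rd\alpha(\cP fX_j,\cP fW)
\]
in $L^1_{\mathrm{loc}}(\Omega)$.
\end{lem}

\begin{proof}
Fix a smooth, symmetric probability density $\phi$ with compact support in the unit ball. Let $f_\rho(g)$ be the solution $c$ of
\[
\int\log\left(c^{-1}f(g\,\delta_\rho k)\right)\phi(k)\,\rd k=0 .
\]
Solving one layer at a time, we see that $c$ is unique and is a polynomial in moments of $f$ of homogeneous degree at most $3$. The construction commutes with left-translations and dilations, and it fixes homomorphisms.

Let $o_\rho(g)^3$ be the mean of $d(f,f(g))^3$ over $B(g,\rho)$. Normalizing to $f(g)=0$ and $\rho=o_\rho(g)=1$ shows that the block of $Df_\rho$ from layer $j$ to layer $i$ is bounded by $C\rho^{-j}o_\rho^i$. By continuity $o_\rho\to0$ locally uniformly. By \eqref{eq:haj} and the maximal theorem, $\sup_\rho o_\rho/\rho\in L^4_{\mathrm{loc}}$. Since $\rd\alpha$ only pairs layers whose indices sum to at least $4$, the two expressions are dominated by $Co_\rho/\rho$ and $C(o_\rho/\rho)^4$. Where \eqref{eq:diff} holds, we have $\delta_{1/\rho}\circ Df_\rho\circ\delta_\rho\to\cP f$. Dominated convergence finishes the proof.
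\end{proof}

Let $\sigma(t,s)$ be a piecewise smooth mapping of a compact rectangle into $\Omega$, with $\partial_t\sigma$ horizontal, and let $\alpha$ be adapted. By the theorems of Stokes and Fubini, along a sequence $\rho\to0$ and for almost every small $k\in\fC$,
\begin{equation}\label{eq:stokes}
\int_{\partial(k\sigma)}f_\rho^*\alpha\ \longrightarrow\ \iint\rd\alpha(\cP f\,\partial_t\sigma,\cP f\,\partial_s\sigma)\,\rd t\,\rd s .
\end{equation}
Here $f$ and $\cP f$ are evaluated at $k\sigma(t,s)$.

\begin{lem}\label{lem:nonzero}
There is no non-empty open set on which $J_Hf=0$ almost everywhere.
\end{lem}

\begin{proof}
Suppose there is one, containing $g$. Let $\gamma$ be a small, simple, closed horizontal polygon through the identity, and let $\sigma(t,s)=g\,\delta_s\gamma(t)$ for $0\le s\le1$. By \eqref{eq:pansu} the right side of \eqref{eq:stokes} vanishes. By Lemma \ref{lem:approx}, $\alpha$ therefore integrates to zero on the horizontal curve $f(kg\gamma)$ for almost every small $k$. This integral depends only on $\alpha_1,\alpha_2$. Using a countable dense family of these, we find $k$ for which every $1$-form integrates to zero on $f(kg\gamma)$. That is impossible for a rectifiable Jordan curve.
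\end{proof}

The following adapts the linking argument of Hencl and Mal\'y \cite{HM}.

\begin{lem}\label{lem:sign}
If $p>4$ and $\Omega$ is connected, then $J_Hf$ does not change sign.
\end{lem}

\begin{proof}
Take smooth $\sigma_1,\sigma_2:\mT^2\to\fC$ with disjoint images and linking number $1$, for instance degree one mappings onto linked $2$-spheres. We first make their $t$-curves horizontal. The end point map of horizontal polygons is a submersion at some polygon. After appending the reverse of this polygon and dilating, we can join the identity to all nearby points by arbitrarily short polygons that depend smoothly on the end point. Use these to join $\sigma_i(j/n,s)$ to $\sigma_i((j+1)/n,s)$, with $n$ large. The new $\sigma_i$ are uniformly close to the old ones. They are Lipschitz from $(\mT^2,|t-t'|+|s-s'|^{1/3})$ to $(\fC,d)$, and this torus is Ahlfors $4$-regular.

Let $g$ be a Lebesgue point of $G^p$ at which \eqref{eq:diff} holds and $J_Hf\ne0$. The mappings $f^\rho$ satisfy \eqref{eq:haj} with $G^\rho(k)=G(g\,\delta_\rho k)$, and these functions are bounded in $L^p_{\mathrm{loc}}$. By Fubini's theorem and Fatou's lemma, there are $k\in\fC$ and a sequence $\rho\to0$ for which $G^\rho(k\sigma_i)$ is bounded in $L^p(\mT^2)$ and $f^\rho(k\sigma_i)\to\cP_gf(k\sigma_i)$ almost everywhere.

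On a $4$-regular space, \eqref{eq:haj} with $p>4$ bounds the $(1-4/p)$-H\"older constant by $C\|G\|_p$; see \cite{Hajlasz}. So the convergence is uniform. The linking number of the $f^\rho(k\sigma_i)$ is $1$ or $-1$, according to whether $f$ preserves or reverses orientation. That of the $\cP_gf(k\sigma_i)$ is the sign of $J_Hf(g)^5$. These numbers must agree.
\end{proof}

\section{Smoothness of contact mappings}\label{sec:rigid}

In this section $f:\Omega\to\fC$ is a $W^{1,4}_{\mathrm{loc}}$ contact mapping and $J_Hf$ does not change sign. Call $\psi\in C^\infty(\fC)$ a \textbf{test function} on a compact set if, on that set, $X_1\psi>0$ and $X_\xi^2\psi>0$ for all $\xi\ne0$. This condition is open in the $C^2$ topology.

\begin{pro}\label{pro:max}
Let $\sigma$ be a piecewise smooth mapping of a compact rectangle into $\Omega$ with
\[
\partial_t\sigma=X_1,\qquad\partial_s\sigma\equiv\mu Z_1\mod\mathrm{span}(X_1,X_2,Y),
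\]
where $\mu>0$ throughout or $\mu<0$ throughout. If $\psi$ is a test function on the image of $f\circ\sigma$, then $\psi\circ f\circ\sigma$ attains its maximum on the boundary.
\end{pro}

\begin{proof}
Let $\chi(s)=e^{-1/s}$ for $s>0$ and $\chi(s)=0$ otherwise. For $c\in\mR$, let $\alpha$ be the adapted form with $\alpha_1=0$ and $\alpha_2=\chi(\psi-c)$. For $|\xi|=1$, \eqref{eq:dc} gives
\[
\rd\alpha(X_\xi,Z_\xi)=X_1\psi\left(\chi'''(X_\xi\psi)^2+\chi''X_\xi^2\psi\right)+O\left(|\chi''X_\xi\psi|+|\chi'|\right)
\]
near the image of $f\circ\sigma$. We have $\chi^{(j)}(s)\sim s^{-2j}\chi(s)$ as $s\to0^+$. By Young's inequality the expression is therefore positive where $0<\psi-c<\epsilon$, with $\epsilon$ independent of $c$.

Suppose the maximum $M$ is not attained on the boundary. Choose $c\in(M-\epsilon/2,M)$ larger than the boundary values. For small $k$ and $\rho$ the left side of \eqref{eq:stokes} is zero. By \eqref{eq:pansu}, the integrand on the right is
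\[
\mu\,J_Hf\;\rd\alpha(X_\xi,Z_\xi),\qquad \xi=(X_1f_1,X_1f_2).
\]
It has one sign, and it is non-zero where $\psi\circ f>c$ and $J_Hf\ne0$. By Fubini's theorem, $J_Hf=0$ almost everywhere near a point where $M$ is attained. This contradicts Lemma \ref{lem:nonzero}.
\end{proof}

\begin{pro}\label{pro:lines}
If the horizontal segment from $g$ to $ge^\xi$ lies in $\Omega$, then $f(ge^\xi)\in f(g)e^{\mR^2}$.
\end{pro}

\begin{proof}
It suffices to show that $(f_1,f_2)$ maps each horizontal segment into the straight segment joining the images of its end points. The claim then holds for almost every segment, because $f$ is horizontal along it, and for all segments by continuity. After a rotation we need only consider segments in the direction $X_1$. In the coordinates \eqref{eq:monge} these are
\[
L_a(t)=\left(t,\ a_2,\ a_1+a_2t,\ a_0+a_1t+\tfrac12a_2t^2,\ a_3+\tfrac12a_2^2t\right),\qquad t\in I,
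\]
with $a\in\mR^4$ and $I$ a compact interval. Distinct $a$ give disjoint segments.

Suppose the assertion fails for some $a$ and $I$. After rotating the target, the maximum of $f_1\circ L_a$ is not attained on $\partial I$. The same holds with $f_1$ replaced by $\psi\circ f$, where $\psi=x_1+\epsilon|x|^2$ is a test function and $\epsilon$ is small. From now on we keep $(a,\psi)$ in a small neighborhood of this pair, in $\mR^4\times C^2$, where these properties persist. Put
\[
m_\psi(a)=\max_I\,\psi\circ f\circ L_a .
\]
For a polynomial $\mu=\mu_0+\mu_1t+\frac12\mu_2t^2$, let $V_\mu$ be the vector field $(\mu_0,\mu_1,\mu_2,a_2\mu_1)$ on $\mR^4$. If $\dot a=V_\mu(a)$, where $\mu$ may depend on $s$, then $\sigma(t,s)=L_{a(s)}(t)$ satisfies
\[
\partial_s\sigma=\mu''X_2-\mu'Y+\mu Z_1 .
\]
So along a path on which $\mu$ has one strict sign on $I$, Proposition \ref{pro:max} shows that $m_\psi$ is largest at an end point.

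\emph{Step 1: monotonicity.} Let $e_0=(1,0,0,0)$, and take $a$ and $a+s_0e_0$ with $s_0>0$ small. The images of the two segments are disjoint, so a small change of $\psi$ makes the two values of $m_\psi$ different. Let $a^0$ be the point with the larger value. There is then a sign $\varsigma$ such that
\[
m_{\psi'}(a-\varsigma s_0e_0)<m_{\psi'}(a)
\]
for all $(a,\psi')$ near $(a^0,\psi)$. We stay in this smaller neighborhood. A path from $a$ with $\varsigma\mu>0$ on $I$ can be preceded by the straight path from $a-\varsigma s_0e_0$ to $a$. Hence $m_{\psi'}$ is non-decreasing along such paths. By continuity, $m_{\psi'}$ is non-increasing along the flow of
\[
V^\tau=V_\mu,\qquad \mu=-\tfrac12\varsigma(t-\tau)^2,
\]
for every $\tau\in I$.

\emph{Step 2: normals.} Let $E=\{m_\psi\ge m_\psi(a^0)\}$. Let $a\notin E$ be near $a^0$, let $b$ be a nearest point of $E$ to $a$, and let $\psi\circ f\circ L_b$ attain its maximum at $\tau$. We claim that
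\begin{equation}\label{eq:normal}
(a-b)\cdot V^\tau(b)=0 .
\end{equation}
If not, the linear functional $\mu\mapsto(a-b)\cdot V_\mu(b)$ is not a multiple of $\mu\mapsto\mu(\tau)$. So it vanishes on some $\mu$ with $\mu(\tau)>0$, and it is positive on some $\nu$. Let $\dot c=V_{\mu+Cs\nu}(c)$ with $c(0)=b$. If $C$ is large, then $|c(s)-a|<|b-a|$ for small $s\ne0$. For these $s$ we have $m_\psi(c(s))<m_\psi(b)$.

Consider $\sigma(t,s)=L_{c(s)}(t)$ on a small rectangle centered at $(\tau,0)$. Proposition \ref{pro:max} applies to it, and $\psi\circ f\circ\sigma$ has a maximum at the center. Replace $\psi$ by $\psi-\epsilon|\cdot-f(L_b(\tau))|^2$. As $f$ is injective, the center becomes the only maximum point. This contradiction proves \eqref{eq:normal}.

\emph{Step 3: moving inside $E$.} We use proximal aiming, as in \cite[Chapter 4]{CLSW}. Fix a small $T>0$ and let $\delta=T/n$. Obtain $a^{j+1}$ from $a^j$ by following $V^\tau$ for time $\delta$. Here $\tau$ is given by Step 2 if $a^j\notin E$, and is arbitrary otherwise. By \eqref{eq:normal}, the distances $d_j=\dist(a^j,E)$ satisfy
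\[
d_{j+1}^2\le(1+C\delta)d_j^2+C\delta^2 .
\]
Thus $d_n^2\le C\delta$. A limit $a^*$ of the end points $a^n$ lies in $E$, and $a^*_2=a^0_2-\varsigma T$, so $a^*\neq a^0$. By Step 1, $m_{\psi'}(a^*)\le m_{\psi'}(a^0)$ for all $\psi'$ near $\psi$.

Choose a smooth $\beta$ equal to $1$ on $f(L_{a^*}(I))$ and to $0$ on $f(L_{a^0}(I))$. For $\psi'=\psi+\epsilon\beta$ we get $m_\psi(a^*)+\epsilon\le m_\psi(a^0)$. This contradicts $a^*\in E$.
\end{proof}

Fix $g\in\Omega$. For $\xi$ in a small disc about $0$ we can now define $T_g(\xi)\in\mR^2$ by $f(ge^\xi)=f(g)e^{T_g(\xi)}$. The mapping $T_g$ is continuous and injective, hence open.

\begin{pro}\label{pro:proj}
There are $A\in GL(2,\mR)$ and $\beta\in\mR^2$, depending continuously on $g$, such that $T_g(\xi)=A\xi/(1+\beta\cdot\xi)$.
\end{pro}

\begin{proof}
For $k=(x,y,z)$ put $\mathsf N(k)=2y^2+3x\wedge z$ and $\mathsf W(k)=3z+\frac12yx$. The following are read off from the group law.
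\begin{enumerate}[(i)]
\item $\mathsf N(e^\eta e^\zeta)=0$. Conversely, if $\mathsf N(k)=0$ and $y\ne0$, then $k=e^\eta e^\zeta$ with $\eta+\zeta=x$ and $\eta-\zeta=6z/y$.
\item $\mathsf N(e^{-\xi}k)=\mathsf N(k)-\xi\wedge\mathsf W(k)$.
\item $\mathsf N(k)$ and $\mathsf W(k)$ both vanish if and only if $k\in e^{\mR^2}$.
\end{enumerate}
Let $\xi_0$ be in the disc and let $\eta\wedge\xi_0\ne0$. For small $\epsilon>0$ set
\[
k=e^{\xi_0}\,e^{\epsilon\eta}\,e^{\epsilon(2\epsilon-1)\eta+\epsilon\xi_0},\qquad\tilde k=f(g)^{-1}f(gk).
\]
Then $\mathsf W(k)=\frac12\epsilon^3(\eta\wedge\xi_0)\eta\neq0$. Let $\xi=\xi_0+s\eta$ with $s$ small. By (i) and (ii), $ge^\xi$ is joined to $gk$ by two short horizontal segments. Proposition \ref{pro:lines} gives
\[
\mathsf N(\tilde k)-T_g(\xi)\wedge\mathsf W(\tilde k)=0 .
\]
If $\mathsf W(\tilde k)=0$, then $\tilde k=e^{\xi'}$ by (iii), with $\xi'$ close to $T_g(\xi_0)$. Since $T_g$ is open and $f$ is injective, this forces $k\in e^{\mR^2}$, which is false. So the points $T_g(\xi_0+s\eta)$ lie on a line for small $s$.

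It follows that $T_g$ maps each chord that misses $0$ into a line, and by continuity every chord. A continuous injection of a disc with this property is projective \cite{Shiffman}. A projective mapping depends continuously on its values at four points in general position, which gives the continuity in $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\Omega$ is connected. By Lemma \ref{lem:sign} the results of this section apply. Proposition \ref{pro:proj} shows that $X_j^nf_i$ exists and is continuous for $i,j=1,2$ and all $n$. A function with continuous derivatives of every order along each member of an equiregular, bracket generating family of vector fields is smooth \cite{KS}. So $f_1,f_2$ are smooth.

The contact equations express $X_jf_3$ through $f_1,f_2$ and their horizontal derivatives. Thus $X_1f_3$ and $X_2f_3$ are smooth, and on taking brackets so is $f_3$. The same argument then applies to $f_4,f_5$. Finally, $\det Df=(\det A)^5\ne0$.
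\end{proof}

\section{Partitions of unity of multiplicity two}\label{sec:partitions}

From now on $3\le p<4$; this range suffices for Theorem \ref{thm:sharp}. The \textbf{$r$-metric} is the left-invariant Riemannian metric in which $rX_i,r^2Y,r^3Z_i$ are orthonormal. Its unit balls are comparable to the balls $B(g,r)$. We write $\nabla$ for the horizontal gradient. For a mapping $F$ into a normed space, let
\begin{multline*}
\ell_F(g)=\sup\{r\le1: F\text{ is locally $d$-Lipschitz on }B(g,r)\\
\text{and }|\nabla F|\le1/r\text{ there}\},
\end{multline*}
with $\sup\emptyset=0$. The function $\ell_F$ is $1$-Lipschitz for $d$.

Let $\Gamma$ be a lattice in $\fC$. By Thurston's jiggling lemma \cite[Section 5]{Thurston}, the compact manifold $\Gamma\backslash\fC$ has a smooth triangulation whose closed $3$-simplices are all transverse to the horizontal bundle. Lift it to $\fC$. After a dilation, its simplices have $d$-diameter at most $1/10$. Let $S$ be its $3$-skeleton. Let $\Lambda$ be the dual graph, which joins the barycenter of each $5$-simplex to those of its $4$-faces.

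\begin{pro}\label{pro:geom}
Let $K$ be closed, $\Gamma$-invariant, and disjoint from $\Lambda$. There are $C,A$ such that for each small $r>0$ there is a homeomorphism $\theta$ of $\fC$ with the following properties. It is $r^{-A}$-Lipschitz for the $1$-metric, $d(\theta(g),g)\le1/5$ for all $g$, and
\[
\int_{B\cap\theta^{-1}K}\ell_{\chi\circ\theta}^{-p}\le Cr^{4-p}
\]
for every unit ball $B$ and every $\chi$ that is $1$-Lipschitz for the $1$-metric and vanishes off $K$.
\end{pro}

The proof uses one device three times. Let $k\in\{1,2,3\}$ and $\|n\|=\max(|n_1|,|n_2|^{1/k})$ for $n\in\mR^2$. A \textbf{tube of order $k$} is an open set $T\subset\fC$ with coordinates $(b,n)\in U\times\{\|n\|<2R\}$, where $U$ is a Riemannian $3$-manifold. We require that the coordinates be locally $C$-bi-Lipschitz for the $1$-metric, and that $|\nabla n_2|\le C\|n\|^{k-1}$.

Let $s:U\to[\rho,1]$ be $C$-Lipschitz and equal to $1$ off a compact set. Using a cut-off in $n$, we extend $s$ to a Lipschitz function on $\fC$ that equals $s(b)$ where $\|n\|\le R$ and equals $1$ off $T$. The constants below do not depend on $\rho$.

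\begin{lem}\label{lem:squeeze}
Let $K$ be closed with $K\cap T\subset\{\|n\|\le R\}$. There is a $C\rho^{-C}$-Lipschitz homeomorphism $\vartheta$, supported in $T$ and preserving $b$, such that:
\begin{enumerate}[(i)]
\item $\vartheta^{-1}K\cap T\subset\{\|n\|\le Rs\}$, and $\vartheta(b,n)=(b,n_1/s,n_2/s^k)$ there;
\item if $F$ is locally $C$-Lipschitz on $T$ for the $1$-metric and vanishes off $K$, then $|\nabla(F\circ\vartheta)|\le C/s$ on $T$;
\item the integral of $s^{-p}$ over the part of $\vartheta^{-1}K$ above $U'\subset U$ is at most $C\int_{U'}s^{k+1-p}$.
\end{enumerate}
\end{lem}

\begin{proof}
Cut off the vector field $n_1\partial_{n_1}+kn_2\partial_{n_2}$ between $\|n\|=R$ and $\|n\|=2R$, and follow it for time $\log(1/s(b))$. This gives (i). Where $\|n\|\le Rs$, both $n_1/s$ and $n_2/s^k$ have horizontal gradient $O(1/s)$, which gives (ii). The fibers of this set have area $O(s^{k+1})$, which gives (iii).
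\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:geom}]
We work on $\Gamma\backslash\fC$ and construct $\theta=\vartheta_0\circ\dots\circ\vartheta_4$. Let $K_i$ be the preimage of $K$ under $\vartheta_0\circ\dots\circ\vartheta_i$, and let $F_i=\chi\circ\vartheta_0\circ\dots\circ\vartheta_i$.

Each simplex of the barycentric subdivision is the join of its parts in $S$ and in $\Lambda$. Let $\vartheta_0$ reparametrize the joining segments piecewise linearly, so that the portion $[0,r]$ next to $S$ covers all of $K$. In the $1$-metric, $K_0$ lies within $O(r)$ of $S$ and $\vartheta_0$ is $O(1/r)$-Lipschitz. So $F_0$ is $C$-Lipschitz for the $r$-metric.

\emph{Step 1: columns.} In this step, distances to simplices are taken in the $1$-metric. Extend each $3$-simplex $\Delta$ to a slightly larger transverse manifold $\Delta^+$. The mapping $(g,x)\mapsto ge^x$, with $g\in\Delta^+$ and $x$ small, is a chart. Extend smooth functions on $\Delta^+$ so that they do not depend on $x$. The horizontal gradient of such an extension vanishes on $\Delta^+$. On a ball of radius $O(r)$ that meets $\Delta^+$ it therefore varies by $O(r^2)$, and by $O(r^3)$ if its $Y$-derivative also vanishes on $\Delta^+$.

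For each $2$-simplex $e$ choose $\Delta_e\supset e$, and a function $y_e$ on $\Delta_e^+$ with $y_e=0$ and $\rd y_e\ne0$ along $e$. By transversality, on every $3$-simplex containing $e$, $|y_e|$ is comparable near $e$ to the distance from $e$. Choose large constants $R_1\ll C_1\ll R_2\ll C_2\ll C_3$. We define zones as unions of discs $\{ge^x:|x|<Rr\}$, with $g$ further than $C_2r$ from the $1$-skeleton.
\begin{itemize}
\item In the zone of $\Delta$ we take $R=R_1$ and $g\in\Delta$, with $|y_e(g)|>C_1r+C_3r^2$ near each face $e$.
\item In the zone of $e$ we take $R=R_2$ and $g\in\Delta_e^+$ within $R_2r$ of $e$, with $|y_e(g)|<C_1r$.
\end{itemize}
The zones are disjoint, and $K_0$ meets each only where $|x|\le Rr/100$. Let $\cE$ consist of the points within $3C_2r$ of the $1$-skeleton, together with the slabs $C_1r\le|y_e|\le C_1r+2C_3r^2$ within $O(r)$ of each $e$. Then $\cE$ contains the rest of $K_0$. It also contains the boundary of each zone, apart from the lateral part $|x|=Rr$.

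Each $\Delta^+$ is tangent to a unique vector field of the form $Y+X_a$. Cut $\Delta^+$ along finitely many smooth surfaces into pieces that lie in flow boxes, with first integrals $\zeta_1,\zeta_2$. Cut further along the surfaces $\zeta_i\in cr\mZ$, with $c$ small. The discs over these cuts divide the zones into \emph{columns}. Add these discs to $\cE$. By the estimates on variation above, each slab and each cut of the first kind has an $O(r)$-neighborhood of volume $O(r^4)$. Each of the $O(1/r)$ cuts of the second kind has one of volume $O(r^5)$. Hence, for each fixed $C$,
\begin{equation}\label{eq:exc}
|N_{Cr}(\cE)|=O(r^4).
\end{equation}

In each column choose an integral curve $\sigma(y)$ of $Y+X_a$, running across the flow box, and pass to the coordinates $\sigma(y)\exp(Z_z)e^x$. This changes $x$ by $O(cr)$. Now dilate by $1/r$, and keep this normalization until the end of the proof. The curve has velocity $Y+rX_a$, and the coordinates $(x,y,z)$ are uniformly locally bi-Lipschitz for bounded $x$.

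Let $U$ be the set of $b=(y,z)$ for which the point $(0,b)$ is in the column and is further than a large constant from $\cE$. The discs $|x|\le R/2$ above $U$ lie in the column. Let $\tau(b)$ be the Euclidean distance from $b$ to $\partial U$. Points of $K_0$ that are not above $\{\tau>10\}$ are at bounded distance from $\cE$. By \eqref{eq:exc} they have volume $O(r^{-6})$. Summing over the columns, we also have
\begin{equation}\label{eq:vol}
\sum|\{b\in U:\tau\le10\}|\le Cr^{-6},\qquad\sum|U|\le Cr^{-8}.
\end{equation}

\emph{Step 2: a square helix.} On the Heisenberg group $\fC/\exp\mathrm{span}(Z_1,Z_2)$, the contact form in the coordinates $(x,y)$ is
\[
(1-r\,x\wedge a)\,\rd y-\tfrac12\,x\wedge\rd x .
\]
Starting from $x=(1,-1)$, follow $X_2$ until $x_2=1$, then $-X_1$ until $x_1=-1$, then $-X_2$ until $x_2=-1$, then $X_1$ until $x_1=1$, and repeat. Along this horizontal polygon $x$ stays within $O(r)$ of a square, and $y$ grows at the rate $\frac12+O(r)$. So the polygon is a Lipschitz graph $x=h(y)$.

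Apply Lemma \ref{lem:squeeze} with $k=1$ and $n=x-h(y)$. Take $s=1$ where $\tau\le1$, and $s$ equal to a small constant where $\tau\ge2$. This defines $\vartheta_1$. The function $F_1$ is still $C$-Lipschitz. Above $\{\tau\geq2\}$, the set $K_1$ lies in as thin a fixed neighborhood of the helix as we wish.

\emph{Step 3: squeezing onto the helix.} Let $\phi$ be the polar angle of $x$, and let $m=|x|^2/(2-2r\,x\wedge a)$. Near the helix, $(\phi,m,y)$ are coordinates and the contact form is a multiple of $\rd y-m\,\rd\phi$. The helix is given by $y=H(\phi)$ and $m=H'(\phi)$, with $H'$ Lipschitz. Put
\[
n_1=m-H'(\phi),\qquad n_2=y-H(\phi),\qquad b=(H(\phi),z).
\]
On horizontal vectors $\rd n_2=n_1\rd\phi$. So above $\{\tau>3\}$ we have a tube of order $2$, of small fixed radius.

By \eqref{eq:vol} and the weak type maximal inequality on $\mR$, there is $\lambda\in[5,6]$ with
\begin{equation}\label{eq:level}
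\sum|\{|\tau-\lambda|\le\delta\}|\le C\delta r^{-6}\qquad\text{for all }0<\delta\le1 .
\end{equation}
Let $\rho$ be small. Define $\vartheta_2$ by Lemma \ref{lem:squeeze} with $s=\max(\rho,\min(1,\lambda-\tau))$. From now on $s$ denotes this function. Since $\int_0^1\delta^{3-p}\,\rd\delta<\infty$, the integral of $s^{-p}$ over the part of $K_2$ that is not above $\{\tau>\lambda\}$ is $O(r^{-6})$.

\emph{Step 4: pyramids.} Consider one edge of the helix. After a rotation and a left-translation, the set $\{n=0\}$ over this edge lies in the plane $\{q=u=0\}$ of the coordinates \eqref{eq:monge}. Let $D$ be its part over the open edge where $\tau>\lambda$, regarded as an open set in Euclidean $(t,v,w)$-space. By \eqref{eq:vol} and \eqref{eq:level}, the points of the sets $D$ within $\delta$ of their boundaries have total measure $O(\delta r^{-8})$.

Near $D$, at distance more than $C\rho$ from $\partial D$, we have $|q|\le C\rho$ and $|u|\le C\rho^2$ on $K_2$. There Lemma \ref{lem:squeeze} gives $|\nabla F_2|\le C/\rho$, $|YF_2|\le C/\rho^2$, and $|Z_iF_2|\le C$, the last because $n$ does not depend on $z$. So $F_2$ is a $C$-Lipschitz function of $(t/\rho,q/\rho,u/\rho^2,v,w)$.

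For $c=\pm1,\pm2$ let $l_c=w/(c\rho)+c\rho t/2$. A \emph{tile} of size $L=2^{-j}$ is a square of the grid of side $\rho L$ in the variables $(l_1,l_2)$, times a dyadic interval of length $L$ in $v$. Its diameter is $O(L)$. With $C_4$ large, select the maximal tiles that have $C_4\rho\le L\le1/C_4$ and whose $C_4L$-neighborhood lies in $D$. Those of size $L$ lie within $O(L)$ of $\partial D$, so their total measure, over all edges, is $O(Lr^{-8})$. The uncovered part has total measure $O(\rho r^{-8})$.

On a selected tile with center $o$ we use a pyramid, as in Cellina's construction \cite{Cellina}:
\[
\Pi=\kappa(v)\left(\tfrac12\rho L-\max_c\,(l_c-l_c(o))\right).
\]
Here $\kappa$ is $1/\rho$-Lipschitz, vanishes at the ends of the interval, and equals $1$ at distance at least $\rho$ from them. Thus $\Pi=0$ on the boundary of the tile. Let $\vartheta_3$ be the shear $u\mapsto u-\Pi$, cut off in $q$ and $u$ inside the prism $|q|\le C\rho$, $|u|\le C\rho L$ over the tile. If this $C$ is large then $\vartheta_3$ is increasing in $u$, so it is a homeomorphism. If $C_4$ is larger still, the prisms are disjoint and avoid the parts of $K_2$ along other edges.

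In a prism we have $F_3=F_2(t,q,u-\Pi,v,w)$, and $|q|\le C\rho$, $|u-\Pi|\le C\rho^2$ on $K_3$. Also
\[
|\partial_t\Pi|\le C\rho,\qquad|\partial_w\Pi|\le C/\rho,\qquad|\partial_v\Pi|\le CL .
\]
By \eqref{eq:monge}, $(u-\Pi)/\rho^2$ is $C$-Lipschitz for the $\rho$-metric in the prism. Hence so is $F_3$.

\emph{Step 5: squeezing onto the faces.} Where $\kappa=1$, each face of $u=\Pi$ has an equation $w-c\rho u+\frac12c^2\rho^2t=w_0$. Put
\[
n_1=\frac{q-c\rho}\rho,\qquad n_2=\frac{w-c\rho u+\frac12c^2\rho^2t-w_0}{\rho^3},\qquad b=(t,u,v).
\]
Then $\rho X_1n_2=\frac12n_1^2$ and $X_2n_2=0$. Give the base the metric
\[
\rho^{-2}\rd t^2+\rho^{-4}\rd u^2+\rho^{-6}(\rd v-u\,\rd t)^2 .
\]
After dilation by $1/\rho$, these are the coordinates of a tube of order $3$, and $\|n\|\le C$ on $K_3$ above the face. As its base we take the face, less a margin of width $C\rho^2$ in $(l_1,l_2)$ and of width $2\rho$ in $v$. The tubes are then disjoint and lie in the prisms.

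Define $\vartheta_4$ by Lemma \ref{lem:squeeze}, with a function $s'$ that equals a small $\rho'$ at distance at least $2$ from the boundary of the base. The margins and the region where $s'\ne\rho'$ make up a fraction $O(\rho/L)$ of the tile. The part of $K_3$ over a subset of the tile has volume $O(\rho^3)$ times the measure of that subset. By Lemma \ref{lem:squeeze}(iii), the integral of $(ss')^{-p}$ over the part of $K_4$ in a prism is at most
\[
C\rho^{3-p}\left(\rho/L+\rho'^{\,4-p}\right)|\text{tile}| .
\]
Adding all contributions,
\[
\int_{K_4}(ss')^{-p}\le C\left(r^{-6}+r^{-8}\rho^{4-p}\log(1/\rho)+r^{-8}\rho^{3-p}\rho'^{\,4-p}\right).
\]
This is $O(r^{-6})$ if $\rho$, and then $\rho'$, are chosen to be high enough fixed powers of $r$.

We have $|\nabla F_4|\le C/(ss')$. The function $ss'$ is $C$-Lipschitz for $d$, because $s=\rho$ wherever $s'\ne1$. Undoing the dilation gives $\ell_{F_4}\ge crss'$, and the required integral is $O(r^{10-p}r^{-6})$. Each $\vartheta_i$ has Lipschitz constant bounded by a fixed power of $1/r$. Lastly, $\vartheta_0$ preserves simplices, and the other $\vartheta_i$ move points by $O(r)$.
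\end{proof}

By a \textbf{partition} we mean a locally finite, locally $d$-Lipschitz partition of unity $P=(P_i)$ on an open subset of $\fC$ of full measure. We view it as a mapping into $\ell^1$. Its multiplicity at a point is the number of non-zero entries, and $\cB(P)$ is the set where the multiplicity exceeds $2$. We call $P'$ subordinate to $P$ if $P_i'>0$ implies $P_i>0$.

Call $a\ge0$ \textbf{admissible} if for each $\epsilon>0$ there are $\lambda\in(0,1)$ and a partition $Q$ on all of $\fC$, whose entries have supports of diameter at most $1$, such that
\[
|\nabla Q|\le1/\lambda,\qquad|N_\lambda(\cB(Q))\cap B|\le\epsilon\lambda^a\quad\text{for every unit ball }B .
\]

\begin{lem}\label{lem:iterate}
Let $a$ be admissible. Let $P$ have multiplicity at most $N$, let $0\le\ell\le\ell_P$ be $1$-Lipschitz, and put
\[
O=\bigcup_{g\in\cB(P)}B(g,\ell(g)/2).
\]
There are $C$ and $\mu\in(0,1)$, depending only on $a$ and $N$, and partitions $P^0=P,P^1,\dots$, each subordinate to the one before, with the following properties. Write $s_j=\mu^j$ and $A_j=\cB(P^j)\cap\{\ell\ge2s_j\}$. Then $P^{j+1}=P^j$ off $N_{s_j/2}(A_j)$, $|\nabla P^j|\le1/\min(\ell,s_j)$, and for every bounded open set $E$,
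\begin{equation}\label{eq:sum}
\sum_js_j^{-a}\,|N_{s_j}(A_j)\cap E|\le C\int_{O\cap N_2(E)}\ell^{-a}.
\end{equation}
\end{lem}

\begin{proof}
Take $Q$ and $\lambda$ for a small $\epsilon$. Put $\kappa=1/(5N)$ and $\mu=\lambda\kappa/2$. Given $P^j$, let
\[
Q^j=Q\circ\delta_{1/(\kappa s_j)},\qquad\chi=\max\left(0,1-2d(\cdot,A_j)/s_j\right).
\]
On $N_{s_j}(A_j)$ we have $|\nabla P^j|\le1/s_j$, and at each point some entry of $P^j$ is at least $1/N$. So if $\supp Q^j_v$ meets $\supp\chi$, some entry $P^j_{i(v)}$ is positive on all of $\supp Q^j_v$. With $e_i$ the unit vectors of $\ell^1$, set
\[
P^{j+1}=(1-\chi)P^j+\chi\sum_vQ^j_v\,e_{i(v)} .
\]
This is subordinate to $P^j$. Where $\chi>0$, its gradient is at most $(5+1/(\lambda\kappa))/s_j\le1/s_{j+1}$. Moreover,
\[
A_{j+1}\subset\left(A_j\cap\cB(Q^j)\right)\cup\left(\cB(P)\cap\{2s_{j+1}\le\ell<2s_j\}\right).
\]
Let $M_j=s_j^{-a}|N_{s_j}(A_j\cap N_1(E))|$. Cover $A_j\cap N_1(E)$ by balls of radius $\kappa s_j/2$ with bounded overlap, and use the property of $Q$ in their doubles. We obtain
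\[
M_{j+1}\le C(a,N)\,\epsilon M_j+C\int_{O\cap N_2(E)\cap\{s_{j+1}\le\ell\le3s_j\}}\ell^{-a}.
\]
Choose $\epsilon$ with $C(a,N)\epsilon\le1/2$. Since $M_0=0$, summation gives \eqref{eq:sum}.
\end{proof}

\begin{lem}\label{lem:adm}
The exponent $p$ is admissible.
\end{lem}

\begin{proof}
Collapse a neighborhood of $\Lambda$ onto $\Lambda$ along the joining segments, and then take barycentric coordinates in the barycentric subdivision. This gives a Lipschitz partition $Q$ of multiplicity at most $6$, and at most $2$ near $\Lambda$. Let $\beta$ be a $\Gamma$-invariant Lipschitz function equal to $1$ on $\cB(Q)$ and to $0$ near $\Lambda$.

Apply Proposition \ref{pro:geom} with $K=\supp\beta$ and with $\chi$ a small multiple of $(\beta,\beta Q)$. Put $P=Q\circ\theta$ and $F=\chi\circ\theta$. The entries of $P$ have supports of diameter less than $1$. If $g\in\cB(P)$, then on $B(g,c\ell_F(g))$ we have $\beta\circ\theta\ge1/2$, and hence $|\nabla P|\le C/\ell_F(g)$. Let $\ell=\min(\ell_P,c\ell_F)$. Then $O\subset\theta^{-1}K$, and $\ell$ is comparable to $\ell_F$ on $O$. After increasing $A$, we have for small $r$
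\[
\ell\ge r^A\text{ everywhere},\qquad\int_{O\cap B}\ell^{-p}\le Cr^{4-p}\text{ for unit balls }B.
\]
Taking $\lambda=r^A/2$ shows that $0$ is admissible.

Suppose $a\le p$ is admissible. Apply Lemma \ref{lem:iterate} to $P$, and stop at the first $j$ with $2s_j\le r^A$. Then $A_j=\cB(P^j)$, $|\nabla P^j|\le1/s_j$, and
\[
|N_{s_j}(\cB(P^j))\cap B|\le Cr^{4-p}s_j^a\le Cs_j^{a+(4-p)/A}.
\]
Letting $r\to0$ shows that $a+(4-p)/(2A)$ is admissible. As $A$ does not depend on $a$, we pass $p$ in finitely many steps. Any non-negative exponent below an admissible one is admissible.
\end{proof}

\begin{pro}\label{pro:two}
Let $P,\ell,O$ be as in Lemma \ref{lem:iterate}, with $1/\ell\in L^p_{\mathrm{loc}}$. There is a partition $P'$ of multiplicity at most $2$, subordinate to $P$ and equal to $P$ off $O$, with $1/\ell_{P'}\in L^p_{\mathrm{loc}}$. For every bounded open set $E$,
\[
\int_{O\cap E}\ell_{P'}^{-p}\le C(p,N)\int_{O\cap N_2(E)}\ell^{-p}.
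\]
\end{pro}

\begin{proof}
Use Lemma \ref{lem:iterate} with $a=p$. If $g\notin N_{s_j}(A_j)$ and $\ell(g)\ge3s_j$, then $B(g,s_j)$ misses $\cB(P^j)$. So all later partitions agree with $P^j$ on $B(g,s_j/2)$. Let $P'$ be the limit on the union of these smaller balls. Then
\[
\{\ell_{P'}<s_j/2\}\subset N_{s_j}(A_j)\cup\{\ell<3s_j\}.
\]
Multiply the measures of these sets, within $O\cap E$ or within $E$, by $s_j^{-p}$. Summing and using \eqref{eq:sum} gives both estimates. In particular, $P'$ is defined almost everywhere.
\end{proof}

\section{Non-smooth contact mappings}\label{sec:flex}

Fix a bounded open set $\Omega$. Let $P$ be a partition with finitely many entries, of multiplicity at most $2$, and with $1/\ell_P\in L^p_{\mathrm{loc}}$. It takes its values in a finite graph in $\ell^1$, formed by the closures of the vertices and open edges of the simplex that it meets. Let $\gamma$ be a Lipschitz mapping of this graph into $\fC$ that traces a horizontal polygon on each edge. We call $h=\gamma\circ P$ a \textbf{graph mapping}.

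A graph mapping is bounded, but it need not be continuous. The function $\ell_P$ is Lipschitz, and $1/\ell_P$ is integrable on almost every horizontal segment, so such segments miss $\{\ell_P=0\}$. Therefore the distributional derivatives $X_jh$ are in $L^p_{\mathrm{loc}}$ and are horizontal. Also $J_Hh=0$ almost everywhere. Pointwise statements about $h$ refer to the set where it is defined, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

Dividing each edge into $n$ equal parts represents $h$ by a partition $P^{(n)}$ with $\ell_{P^{(n)}}\ge\ell_P/n$. The new edges are traced at speed $O(1/n)$. We write $P\otimes R$ for the partition $(P_iR_j)$.

\begin{lem}\label{lem:adjoin}
Let $h=\gamma\circ P$ be a graph mapping, and let $u:\fC\to\mR^m$ be locally $d$-Lipschitz with $|u|\le M$. Let $\Xi:\fC\times\mR^m\to\fC$ be continuous with $\Xi(k,0)=k$, and let $\eta>0$. There is a graph mapping $h'$ with $|h'-\Xi(h,u)|<\eta$ and
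\[
\|D_Hh'-D_Hh\|_p^p\le C(p,h,\Xi,M,\eta)\int_{\{u\ne0\}\cap N_2(\Omega)}\left(\ell_P^{-p}+\ell_u^{-p}\right).
\]
\end{lem}

\begin{proof}
Take $n$ large. Let $R$ be a finite Lipschitz partition of unity on $\{|w|\le M\}$ with small supports, and with $R_0=1$ near $0$. Choose $w_j\in\supp R_j$, with $w_0=0$. Apply Proposition \ref{pro:two} to $P^{(n)}\otimes(R\circ u)$ with $\ell=c\min(\ell_P,\ell_u)$. If $c$ is small, then $O\subset\{u\ne0\}$.

Send the vertex $(i,j)$ of the resulting graph to $\Xi(\gamma(i),w_j)$. Keep the old polygons on edges that have $j=0$ at both ends, and use nearly shortest polygons on the others. By subordination, both ends of the edge containing $P'(g)$ are sent close to $\Xi(h(g),u(g))$. This gives the uniform estimate. We have $h'=h$ where $u=0$, so the integral estimate follows from Proposition \ref{pro:two}.
\end{proof}

The next lemma is a form of the fact that graphs do not knot in $\mR^5$.

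\begin{lem}\label{lem:unknot}
Let $\Lambda'\subset\mR^5$ be a finite union of points and smooth compact arcs that meet only at end points, with distinct tangent rays. Let $\phi:\Lambda'\to\mR^5$ be continuous with $|\phi-\id|<\delta$, and let $\eta>0$. There is a homeomorphism $\Psi$ of $\mR^5$ with $|\Psi-\id|\le\delta$ everywhere and $|\Psi-\phi|<\eta$ on $\Lambda'$.
\end{lem}

\begin{proof}
We may assume that $\phi$ is smooth on $\mR^5$. Consider the pairs
\[
(v,w)=\frac{(k-k',\ \phi(k)-\phi(k'))}{|k-k'|},\qquad k\ne k'\in\Lambda'.
\]
Their closure is compact, and is covered by countably many smooth images of manifolds of dimension at most $2$. For a given pair, the condition $w+Lv\in\mR v$ has codimension $4$ among linear maps $L$. So after adding a small generic $L$ to $\phi$, we have $w\notin\mR v$ on the closure.

The mappings $H_t=(1-t)\id+t\phi$, $0\le t\le1$, are then uniformly bi-Lipschitz on $\Lambda'$. Hence $V(t,H_t(k))=\phi(k)-k$ is Lipschitz. Extend it to a Lipschitz vector field on $[0,1]\times\mR^5$ with $|V|\le\delta$, and let $\Psi$ be its time one map.
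\end{proof}

We now improve a pair $(h,\Phi)$, consisting of a graph mapping and a homeomorphism of $\fC$, in two ways. The first brings $\Phi^{-1}\circ h$ close to the identity. The second brings $h$ close to $\Phi$.

\begin{pro}\label{pro:one}
Suppose $|h-\Phi|<\delta$ on $\Omega$, and let $\sigma,\epsilon>0$. There is a pair $(h',\Phi')$ with $|\Phi'-\Phi|\le2\delta$ on $\fC$, $|\Phi'^{-1}\circ h'-\id|\le\sigma$ on $\Omega$, and $\|D_Hh'-D_Hh\|_p<\epsilon$.
\end{pro}

\begin{proof}
Let $\sigma'$ be small. Cut $\Omega$ into pieces of Euclidean diameter less than $\sigma'/2$ by finitely many coordinate hyperplanes, and let $W$ be a thin neighborhood of the hyperplanes. Products of functions of one variable give a Lipschitz partition $R$ of multiplicity at most $32$, and of multiplicity $1$ off $W$, whose supports meet $\Omega$ in sets of diameter less than $\sigma'$.

Apply Proposition \ref{pro:two} to $\tilde P=P^{(n)}\otimes R$ with $\ell=\min(\ell_{\tilde P},\ell_P/(2n))$. For large $n$ we have $\ell=\ell_P/(2n)$ on $N_2(\Omega)$, and $O\subset N_{1/n}(W)$. Map the graph of $P'$ to that of $P^{(n)}$ by forgetting the second index, and then apply $\gamma$. The resulting $h'$ is within $O(1/n)$ of $h$, equals $h$ off $O$, and has $|D_Hh'|\le C/(n\ell_{P'})$. Thus
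\[
\|D_Hh'-D_Hh\|_p^p\le C(p,h)\int_{N_{1/n}(W)\cap N_2(\Omega)}\ell_P^{-p},
\]
which is small if $W$ is thin and $n$ is large.

We may move a vertex slightly, or left-translate the polygon on an edge slightly, and reconnect by short polygons traced near the ends of the edges at bounded speed. By dominated convergence this changes $D_Hh'$ as little as we please in $L^p$. Almost every translation separates two given polygons. So we can make the images of the vertices distinct, then move each edge off the other vertices, and then separate edges that have no common vertex.

For $k\in\fC$, let $E(k)$ be the set of $g\in\Omega$ such that $k$ is in the image of the smallest closed cell of the graph that contains $P'(g)$. Let $\Lambda'=\{k:E(k)\ne\emptyset\}$. This is a finite union of points and horizontal segments. Two cells whose images meet have a common vertex, so $E(k)$ has diameter at most $\sigma'$. Also $E(k')\subset E(k)$ for $k'$ near $k$. A partition of unity on $\Lambda'$ therefore gives a continuous $\iota:\Lambda'\to\mR^5$ with $|\iota(k)-g|\le\sigma'$ for all $g\in E(k)$. In particular, $|\iota\circ h'-\id|\le\sigma'$ on $\Omega$.

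If $g\in E(k)$, then $k$ is close to $h(g)$ and $\Phi(\iota(k))$ is close to $\Phi(g)$. So $|\Phi\circ\iota-\id|<2\delta$ on $\Lambda'$. Let $\Psi$ be given by Lemma \ref{lem:unknot} for $\phi=\Phi\circ\iota$, and put $\Phi'=\Psi^{-1}\circ\Phi$. Then $\Phi'^{-1}\circ h'$ is as close as we wish to $\iota\circ h'$.
\end{proof}

\begin{pro}\label{pro:second}
Suppose $|\Phi^{-1}\circ h-\id|\le\sigma$ on $\Omega$, and let $\delta,\epsilon>0$. There are a graph mapping $h'$ and a homeomorphism $\Psi$ of $\fC$ with $|\Psi-\id|\le3\sigma$ on $\overline\Omega$, $|h'-\Phi\circ\Psi|<\delta$ on $\Omega$, and $\|D_Hh'-D_Hh\|_p<\epsilon$.
\end{pro}

\begin{proof}
Let $\eta$ be small. Let $\iota:\fC\to\mR^5$ be smooth, compactly supported, and equal to the identity on $\overline\Omega$. For $s>0$ let $\tau=\max(0,\min(1,2-\ell_P/s))$. The mapping
\[
\phi=(1-\tau)\,\Phi^{-1}\circ h+\tau\iota
\]
extends continuously to $\fC$, and $|\phi-\id|\le\sigma$ on $\overline\Omega$. Apply Lemma \ref{lem:adjoin} with $u=(\tau,\tau\iota)$ and $\Xi(k,(t,w))=\Phi((1-t)\Phi^{-1}(k)+w)$. Here $\ell_u\ge cs$ and $\{u\ne0\}=\{\ell_P<2s\}$, so the integral in that lemma tends to $0$ with $s$. We obtain a graph mapping $h_1$ with
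\[
|\Phi^{-1}\circ h_1-\phi|<\eta,\qquad\|D_Hh_1-D_Hh\|_p<\epsilon/2 .
\]
Redefine $\phi$ continuously off $\overline\Omega$ so that $|\phi-\id|\le\sigma$ everywhere.

Choose $\kappa<1$ so that $|g-k|\le\sigma$ and $|\phi(g)-\phi(k)|<\eta$ whenever $g\in\overline\Omega$ and $d(g,k)\le\kappa$. Lemma \ref{lem:unknot} gives $\Psi_0$ with $|\Psi_0-\id|\le2\sigma$, and with $|\Psi_0-\phi|<\eta$ on $\delta_\kappa\Lambda\cap N_2(\Omega)$. So there is a smooth $\chi$, with compact support disjoint from $\delta_\kappa\Lambda$, such that
\[
|\Psi_0-\phi-\chi|<2\eta\quad\text{on }N_1(\Omega).
\]

Apply Proposition \ref{pro:geom} with $K=\Gamma\,\delta_{1/\kappa}(\supp\chi)$, and conjugate by $\delta_\kappa$. We obtain homeomorphisms $\theta$ that move points by at most $\kappa$, and for which $u=\chi\circ\theta$ satisfies $\int_{\{u\ne0\}}\ell_u^{-p}\to0$ as $r\to0$. In particular $|\{u\ne0\}|\to0$.

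Now apply Lemma \ref{lem:adjoin} to $h_1$, with this $u$ and with $\Xi(k,w)=\Phi(\Phi^{-1}(k)+w)$. The constant does not depend on $r$. For small $r$ we get $h'$ with
\[
|\Phi^{-1}\circ h'-\phi-\chi\circ\theta|<2\eta\text{ on }\Omega,\qquad\|D_Hh'-D_Hh_1\|_p<\epsilon/2 .
\]
Let $\Psi=\Psi_0\circ\theta$. Then $|\Psi-\id|\le3\sigma$ on $\overline\Omega$ and $|\Phi^{-1}\circ h'-\Psi|<5\eta$ on $\Omega$. Since $\Phi$ is uniformly continuous on bounded sets, this suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $\Phi_0=\Phi$ and $\epsilon_0=\epsilon/7$. Apply Lemma \ref{lem:adjoin} to a constant mapping, with $u=(1,\iota)$ and $\Xi(k,(t,w))=(1-t)k+t\Phi(w)$, where $\iota$ is as in the last proof. This gives a graph mapping $h_0$ with $|h_0-\Phi_0|<\epsilon_0$ on $\Omega$.

Suppose $|h_j-\Phi_j|<\epsilon_j$ on $\Omega$. Choose $\sigma\le1/(12(j+1))$ so that $|\Phi_j(g)-\Phi_j(k)|\le\epsilon_j$ whenever $g\in\overline\Omega$ and $|g-k|\le3\sigma$. Proposition \ref{pro:one} gives a pair $(h',\Phi')$. Choose $\epsilon_{j+1}\le\epsilon_j/2$ so that $|\Phi'(g)-\Phi'(k)|>12\epsilon_{j+1}$ whenever $g,k$ are within Euclidean distance $1$ of $\Omega$ and $|g-k|\ge1/(2(j+1))$.

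Proposition \ref{pro:second} now gives $h_{j+1}$ and $\Phi_{j+1}=\Phi'\circ\Psi$ with $|h_{j+1}-\Phi_{j+1}|<\epsilon_{j+1}$ on $\Omega$. We arrange that $\|D_Hh_{j+1}-D_Hh_j\|_p<2^{-j}$. On $\overline\Omega$ we have $|\Phi_{j+1}-\Phi_j|\le3\epsilon_j$, and
\[
|\Phi_{j+1}(g)-\Phi_{j+1}(k)|>12\epsilon_{j+1}\quad\text{if }|g-k|\ge1/(j+1).
\]

The $\Phi_j$ converge uniformly on $\overline\Omega$ to a continuous $f$, with $|f-\Phi_j|\le6\epsilon_j$. By the last display $f$ is injective, so it is a homeomorphism onto its image. Also $h_j\to f$ in $L^\infty(\Omega)$, and $D_Hh_j$ converges in $L^p(\Omega)$. Passing to the limit in the contact equations shows that $f$ is a contact mapping with $D_Hf=\lim D_Hh_j$. Hence $J_Hf=0$ almost everywhere.

If $f$ were $C^1$-smooth on an open set, injectivity and the rank theorem would make $Df$ invertible on a smaller open set. There $J_Hf$ could not vanish.
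\end{proof}

\begin{rem}
The strict inequality $p>4$ enters only through the H\"older estimate in Lemma \ref{lem:sign}. Since Theorem \ref{thm:main} is local, a $W^{1,4}_{\mathrm{loc}}$ contact mapping is smooth near a point unless $J_Hf$ takes both signs, on sets of positive measure, in every neighborhood of that point. We do not know whether this can happen.
\end{rem}

\end{document}
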